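# Cubic graphs have few tours: a short proof of Eppstein's $O(2^{n/3})$ bound for the traveling salesman problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein showed that the traveling salesman problem on $n$-vertex graphs of maximum degree three, with forced edges, can be solved in $O(2^{n/3})$ time and linear space. We give a short, self-contained proof by showing that one can simply list all tours. The proof rests on one observation about perfect matchings: either a vertex lies on a cycle, and deleting it lowers the cycle rank, or it lies on none, and parity determines its partner. It also shows that a simple cubic graph has $O(2^{n/3})$ Hamiltonian cycles, a tight bound conjectured by Eppstein.

## 1. Introduction

Let $G$ be a multigraph with $n$ vertices, maximum degree at most three and real edge costs. Let $F$ be a set of *forced* edges. A *tour* is a Hamiltonian cycle containing $F$. As usual, a cost occupies one word, and costs are added, subtracted and compared in unit time.

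**Theorem 1** (Eppstein [2]). *A cheapest tour can be found, or shown not to exist, deterministically in $O(2^{n/3})$ time and $O(n)$ space.*

We derive this from a stronger statement.

**Theorem 2.** *If $G$ is simple and $F\neq\emptyset$, there are at most $2^{n/3}$ tours. They can be listed, with their costs, in $O(2^{n/3})$ time and $O(n)$ space.*

As in [2], listing is implicit: the algorithm pauses once at each tour, holding a representation of it in memory.

### Previous work

Eppstein's proof of Theorem 1 uses ten simplification rules, including contraction of triangles with reweighting. It also needs a minimum spanning tree algorithm for instances whose unforced edges form disjoint 4-cycles, and a case analysis of chains and cycles of unforced edges. Xiao and Nagamochi [9, §5] outline another proof, up to a polynomial factor. It relies on Eppstein's spanning tree lemma, on reductions along small cuts, and on the structure of 2-edge-cuts.

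Longer arguments beat the bound $2^{n/3}\approx1.260^n$. Liśkiewicz and Schuster [8], correcting an analysis of Iwama and Nakashima [6], obtain $O(1.2553^n)$ time in linear space. Up to polynomial factors, time $1.2312^n$ is possible in polynomial space [9] and $1.2186^n$ in exponential space [1] (see also [3]). Subexponential algorithms for Hamiltonicity have recently been announced [7].

For the number of Hamiltonian cycles in a simple cubic graph, Eppstein gave examples with $2^{n/3}$ and conjectured the upper bound $O(2^{n/3})$. Gebauer [4] listed all Hamiltonian cycles in $O(1.276^n)$ time. The bound of Horak and Kim [5] on perfect matchings shows that there are $O(1.273^n)$ of them.

### What is new

Our proof of Theorem 1 consists of one propagation rule, two short lemmas and a depth-first search. It needs no spanning tree algorithm, no triangle or cut reductions, and no analysis of chains. The costs play no part in the search, and no outside result is used. To our knowledge Theorem 2 is new. We do not improve the fastest known running time for finding one cheapest tour.

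Backtracking with a potential, and the branching vectors $(3,3)$ and $(2,5)$, come from [2]. Deciding bridges by parity and giving weight to connected components both appear in [9]. Passing from a 2-factor to the complementary matching is classical.

## 2. Matchings and a potential

Sections 2–4 prove Theorem 2. We may assume that $n\ge3$ and that $G$ is connected and bridgeless, since otherwise there is no tour. All degrees are then 2 or 3.

Let $H_0$ be the subgraph of $G-F$ induced by the vertices that have degree 3 in $G$. The edges omitted by a tour form a perfect matching of $H_0$; call such a matching a *solution*. A perfect matching $M$ of $H_0$ is a solution exactly when the 2-regular graph $G-M$ is a single cycle.

We grow a matching $M$ of $H_0$, starting from $M=\emptyset$, and write $H=H_0-V(M)$ for the graph still to be matched. The *potential* is
$$\phi=\beta(H)+\tfrac12|V(H)|,$$
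where $\beta=\#\text{edges}-\#\text{vertices}+\#\text{components}$ is the dimension of the cycle space.

If $G$ has $t$ vertices of degree 3, then $t$ is even and $\beta(G)=t/2+1$. Deleting a forced edge lowers $\beta$, because that edge is not a bridge. So $\phi$ is an integer, and initially $\phi\le t\le n$. Also, $\phi=0$ exactly when $H$ is empty.

We use two facts about a vertex $x$ of a simple graph $K$.

**(C)** *We have $\beta(K-x)\le\beta(K)$, with strict inequality if $x$ lies on a cycle.*

**(P)** *If $x$ lies on no cycle and is not isolated, then we can find in linear time an edge at $x$ that belongs to every perfect matching of $K$.*

Fact (C) holds because the cycle space of $K-x$ is a subspace of that of $K$ and contains no cycle through $x$. For (P), note that the neighbors of $x$ lie in different components of $K-x$. If a perfect matching contains $xy$, then the component of $y$ is the only one of odd order. So take an edge from $x$ to an odd component. If there is no such edge, then $K$ has no perfect matching and any edge at $x$ will do.

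**Propagation.** While $H$ has a vertex $x$ on no cycle, *abandon* $M$ if $x$ is isolated, and otherwise add to $M$ the edge given by (P). This loses no solution containing $M$.

**Branching.** An *option* is a nonempty matching of $H$. To take an option, add it to $M$ and propagate. Its *gain* is the resulting decrease in $\phi$:
$$\text{gain}=(\text{number of edges added to }M)+(\text{decrease in }\beta).$$
If the matching is abandoned, the gain is $\infty$. Put $\rho=2^{-1/3}$. The *weight* of a list of options is $\sum\rho^{\text{gain}}$. The list is a *branching* if every solution containing $M$ contains exactly one of its options.

## 3. A branching of weight at most one

**Lemma 3.** *Suppose that $r$ options, of $s$ edges each, leave the graphs $J-x_1,\dots,J-x_r$ before propagation, where the $x_i$ are distinct vertices of a graph $J$ with $\beta(J)\le\beta(H)-s$.*

*(a) Every option gains at least $2s+1$, unless exactly one $x_i$ lies on no cycle of $J$.*

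*(b) If $r=3$, the weight of the options is always at most $3\rho^{2s+1}$.*

*Proof.* Option $i$ gains at least $2s$. By (C), it gains one more if $x_i$ lies on a cycle of $J$. Independently, it gains one more if some other $x_j$ lies on no cycle of $J$, since propagation then adds an edge or abandons the matching. This proves (a).

In the exceptional case with $r=3$, the gains are at least $2s$, $2s+2$ and $2s+2$. Now (b) follows from $1+2\rho^2-3\rho=(1-\rho)(1-2\rho)<0$. ∎

**Lemma 4.** *Suppose $H$ is nonempty and every vertex of $H$ lies on a cycle of $H$. Then we can find, in time $O(|V(H)|)$, a branching of weight at most $1$ that consists of at most four options with at most three edges each.*

*Proof.* The graph $H$ is not 3-regular, since it is a proper subgraph of the connected graph $G$. So it has a vertex $u$ of degree 2, with neighbors $a$ and $v$, say. By (C), $\beta(H-u)\le\beta(H)-1$.

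**Case 1: both or neither of $a,v$ lie on a cycle of $H-u$.** Use the options $\{ua\}$ and $\{uv\}$. By Lemma 3(a) with $J=H-u$ and $s=1$, the weight is at most $2\rho^3=1$.

From now on we may assume that $a$ lies on a cycle $Z$ of $H-u$ and that $v$ lies on none. By (C),
$$\beta(H-u-a)\le\beta(H)-2. \tag{1}$$
The neighbors of $a$ are $u$ and its two neighbors $a_1,a_2$ on $Z$. So $v$ is not adjacent to $a$, and therefore $v$ is not isolated in $H-u-a$. Applying (P) to $v$ in that graph gives an edge $vb$ such that *every solution containing $M$ and $ua$ also contains $vb$.*

**Case 2: $b\notin\{a_1,a_2\}$.** Branch on the partner of $a$, using the options
$$\{ua,vb\},\qquad\{uv,aa_1\},\qquad\{uv,aa_2\}.$$
They leave $J-b$, $J-a_1$ and $J-a_2$, where $J=H-\{u,v,a\}$. By (1) and Lemma 3(b) with $s=2$, the weight is at most $3\rho^5=(27/32)^{1/3}<1$.

In the remaining cases $ab$ is an edge of $Z$. Let $c$ and $d$ be the other neighbors of $a$ and $b$ on $Z$, respectively (possibly $c=d$):

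```
u --- a --- c
|     |
v --- b --- d
```

Put $K=H-\{u,v,a,b\}$. The option $\{ua,vb\}$ leaves $K$, and by (1) it gains at least 4 before propagation.

**Case 3: $c$ lies on no cycle of $K$, or $cd$ is an edge of $K$.** Use the options $\{uv\}$ and $\{ua,vb\}$. The first gains at least 2. We raise the gain of the second to at least 5.

If $c$ lies on no cycle of $K$, propagation does this. Otherwise $cd$ is an edge, and we add it to the second option. This is valid because a tour that omits $ua$ and $vb$ must also omit $cd$: if it did not, it would contain the 4-cycle $c\,a\,b\,d$, which misses $u$. The weight is at most $\rho^2+\rho^5=3\rho^5<1$.

**Case 4: $c$ lies on a cycle of $K$, and $cd$ is not an edge of $K$.** The neighbors of $c$ are $a$ and two vertices $c_1,c_2$ of $K$. Thus $c$ is not adjacent to $b$, so $c,d,c_1,c_2$ are distinct. A solution containing $M$ and $uv$ contains either $ac$, and hence $bd$, or $ab$, and hence $cc_1$ or $cc_2$. So we have the branching
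$$\{ua,vb\},\qquad\{uv,ac,bd\},\qquad\{uv,ab,cc_1\},\qquad\{uv,ab,cc_2\}.$$
The last three options leave $J-d$, $J-c_1$ and $J-c_2$, where $J=K-c$. By (1) and (C), $\beta(J)\le\beta(H)-3$. By Lemma 3(b) with $s=3$, the total weight is at most $\rho^4+3\rho^7=5\rho^7=(125/128)^{1/3}<1$.

A constant number of graph searches in $H$ determine the case and its options. ∎

## 4. Proof of Theorem 2

Propagate the empty matching. Unless it is abandoned, call the following procedure.

> **Search.** If $H$ is empty, report $G-M$ provided it is a single cycle. Otherwise, for each option given by Lemma 4: take the option, call Search unless the matching was abandoned, and undo the changes.

By the definition of a branching, every tour is reported exactly once.

**Number of calls.** Fix $k\ge0$. We claim that a call of potential $p$ has at most $2^{(p-k)/3}$ descendants of potential $k$, counting itself. This is clear for $p\le k$, since gains are positive. For $p>k$ it follows by induction: if the options have gains $g_i$, then
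$$\sum_i2^{(p-g_i-k)/3}=2^{(p-k)/3}\sum_i\rho^{g_i}\le2^{(p-k)/3}.$$
So at most $2^{(n-k)/3}$ calls have potential $k$. Taking $k=0$ shows that there are at most $2^{n/3}$ tours.

**Bookkeeping.** Store $H$ in doubly linked lists, and keep the cost of $G-M$ as a running total. To recognize tours, also store $G-M$ with its degree-2 vertices suppressed. Components that are cycles vanish under suppression and are recorded in a counter.

When an edge $xy$ joins $M$, delete it from this multigraph and suppress $x$ and then $y$. Each suppression either splices two edges into one, or removes a loop and increments the counter. Thus all the data are updated in constant time per edge of $M$. When $H$ is empty, $G-M$ is a tour exactly when the counter equals 1.

**Time.** In a call of potential $k$, the graph $H$ has at most $2k$ vertices. Even with naive propagation, the call therefore takes $O((k+1)^3)$ time outside its recursive calls. Apart from a polynomial setup, the total time is
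$$O\Big(\sum_{k\ge0}(k+1)^3\,2^{(n-k)/3}\Big)=O(2^{n/3}),$$
because $\sum_k(k+1)^32^{-k/3}$ converges.

**Space.** Keep one copy of the data, and log changes on a stack so that they can be undone. The stack holds $O(1)$ words for each edge of $M$ and for each active call, and there are $O(n)$ of each. The graph searches share $O(n)$ words of scratch space. ∎

## 5. Proof of Theorem 1

The case $n\le2$ is trivial. For $n\ge3$, a tour contains no loop and no two parallel edges, so there is no tour if $F$ contains either. Otherwise delete all loops. From each class of parallel edges keep the forced edge if there is one, and a cheapest edge if not. Now $G$ is simple and the optimum is unchanged.

If $F\ne\emptyset$, list the tours by Theorem 2. If $F=\emptyset$, fix a vertex and list the tours with $F=\{e\}$ for each of its at most three edges $e$. Record only the least cost seen. Then repeat the search and output the first tour of that cost. ∎

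## 6. The number of Hamiltonian cycles

**Corollary 5.** *In a simple $n$-vertex graph of maximum degree at most three, every edge lies in at most $2^{n/3}$ Hamiltonian cycles, and there are at most $\frac32\cdot2^{n/3}$ Hamiltonian cycles in all.*

*Proof.* Apply Theorem 2 with one forced edge. For the total, note that every Hamiltonian cycle uses two of the at most three edges at a fixed vertex. ∎

The bound per edge is attained whenever $6\mid n$, by Eppstein's ring of $n/6$ copies of $K_{3,3}$ minus an edge [2]. Each copy can be traversed in four ways, and every Hamiltonian cycle uses all the connecting edges. So the listing time in Theorem 2 is optimal in the worst case, up to a constant factor.

The precise form of Eppstein's conjecture is a bound of $2^{\lfloor n/3\rfloor}$ cycles per edge. Corollary 5 proves it when $3\mid n$, and comes within a factor $2^{2/3}$ of it for other $n$.
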